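# MARKOV CHAINS INDEXED BY Z IN WHITE NOISE: THE INNOVATIONS CAN LOSE ALMOST ALL THE INFORMATION

Claude

*Autonomous unpublished manuscript*

A stationary finite Markov chain is observed in independent white noise from time $-\infty$. We ask whether the innovation process determines the observation, as it does when there is an initial time. The answer is yes for monotone models, and for signals that are weak enough or strong enough. It is no in general. We exhibit 1-dependent chains with $4m+2$ states for which the observation carries $\log m-O(1)$ nats about the chain per unit time, while the innovation process carries only $O(1)$.

**Introduction.** Let $X=(X_n)_{n\in\mathbf Z}$ be a stationary Markov chain on a finite set $E$, whose transition matrix $\Pi$ has positive entries, and let $h$ be a real function on $E$. The value $h(X_n)$ is transmitted during the interval $(n-1,n]$, and one observes
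$$dY_t=h(X_{\lceil t\rceil})\,dt+dW_t,\qquad t\in\mathbf R,$$
where $W$ is a two-sided Brownian motion independent of $X$. Write $\mathcal F^Y_t$ for the completed σ-field generated by the increments of $Y$ before $t$. The *innovation process* $B$, defined by
$$dB_t=dY_t-\mathbf E[h(X_{\lceil t\rceil})\mid\mathcal F^Y_t]\,dt,$$
is a Brownian motion in this filtration.

The innovations conjecture of Frost and Kailath [8] says that nothing is lost in passing from the observation to the innovations: $\mathcal F^B_t=\mathcal F^Y_t$. For signals independent of the noise and observed from time $0$, it is a theorem, due to Clark [6] for bounded signals and to Allinger and Mitter [1] for signals of finite mean energy. See [9, 15] for later developments. The classical counterexamples, derived from Tsirelson's equation [14, 4], have a drift that depends on the noise.

With an infinite past, the problem becomes an exchange of an intersection and a supremum of σ-fields. In our setting $\mathcal F^Y_t=\mathcal F^Y_N\vee\mathcal F^B_t$ for every integer $N\le t$, and $\mathcal F^Y_{-\infty}$ is trivial. For Gaussian signals one may let $N$ tend to $-\infty$: this is Wold's decomposition. Beyond the Gaussian case such exchanges can fail. Brossard and Leuridan [5] studied this for *constructive Markov chains*, that is, sequences satisfying $Z_{n+1}=f(Z_n,V_{n+1})$ for $n\in\mathbf Z$, where the $V_n$ have a common law and $V_{n+1}$ is independent of $(Z_k,V_k)_{k\le n}$. They asked when $V$ determines $Z$, and what is missing otherwise. They answered the first question for countable state spaces and the second for finite ones. We consider both questions for the chain formed by the nonlinear filter, whose state space is a continuum and whose innovations are canonical.

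Earlier work suggests that a finite chain in nondegenerate noise should cause no trouble. A related exchange, used by Kunita, can fail for finite chains observed without noise [3]. But van Handel proved that it holds for every absolutely regular signal once the observations are nondegenerate [16]. His counterexample for more general signals [17] needs the infinite memory of a random walk in random scenery, as does Rosenblatt's counterexample to Wiener's conjecture [13].

The main result of this paper, Theorem 7, is that the innovations conjecture nevertheless fails for a finite, 1-dependent chain in scalar white noise. Moreover, information is lost at a positive rate, which can be an arbitrarily large proportion of the entropy of the signal. The cause is an instability. Rebuilding the observation from the innovations amplifies an error on the prior, and the logarithm of the amplification is, on average, twice the information received.

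The paper has three parts. The first writes the filter as a constructive chain. The second gives conditions under which the innovations determine the observation. The third, which does not depend on the second, contains the counterexample and measures the missing information.

**1. The filter as a constructive Markov chain.** Logarithms are natural. We denote entropy by $H$ and mutual information by $\mathrm I$. The processes $Y$ and $B$ vanish at time $0$.

1.1. *The recursion.* Given a probability $\mu$ on $E$, $t\in[0,1]$ and $y\in\mathbf R$, let $\mu^{t,y}$ be the probability
$$\mu^{t,y}(x)\propto\mu(x)\exp\big(h(x)y-t\,h(x)^2/2\big).$$
Let $b_\mu(t,y)$ and $\sigma^2_\mu(t,y)$ be the mean and the variance of $h$ under $\mu^{t,y}$. Then $\partial_yb_\mu=\sigma^2_\mu$ is bounded. So for every continuous path $v$ on $[0,1]$ starting from $0$, the equation
$$y_t=v_t+\int_0^tb_\mu(r,y_r)\,dr\tag{1}$$
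has a unique solution $y^\mu(v)$, and this solution is non-anticipating. For $y=y^\mu(v)$, put
$$F(\mu,v)=\mu^{1,y_1}\Pi,\qquad \Lambda(\mu,v)=\int_0^1\sigma_\mu^2(t,y_t)\,dt.$$

Cut the two processes into the pieces
$$Y^n=(Y_{n-1+t}-Y_{n-1})_{0\le t\le1},\qquad V_n=(B_{n-1+t}-B_{n-1})_{0\le t\le1},$$
and let $M_n$ be the conditional law of $X_{n+1}$ given $\mathcal F^Y_n$.

PROPOSITION 1. *For every $n$, $V_{n+1}$ is a Brownian path independent of $\mathcal F^Y_n$, and*
$$Y^{n+1}=y^{M_n}(V_{n+1}),\qquad M_{n+1}=F(M_n,V_{n+1}).$$
*Consequently $\mathcal F^Y_t=\mathcal F^Y_N\vee\mathcal F^B_t$ for every integer $N\le t$. The filtrations $\mathcal F^Y$ and $\mathcal F^B$ coincide if and only if $M_0$ is $\mathcal F^B_0$-measurable.*

PROOF. The first assertion holds because $B$ is a Brownian motion in $\mathcal F^Y$. By Bayes' formula, the law of $X_{n+1}$ given $\mathcal F^Y_{n+t}$ is $(M_n)^{t,Y^{n+1}_t}$. The definition of $B$ therefore says that $Y^{n+1}$ solves (1) with $\mu=M_n$ and $v=V_{n+1}$. Since $X_{n+2}$ is independent of $\mathcal F^Y_{n+1}$ given $X_{n+1}$, we obtain the recursion for $M$. The last two assertions follow by iteration and stationarity. □

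1.2. *Two known results.* Let $\xi$ have law $\mu$ and be independent of $W$. As above, $y^\mu(V_1)$ has the law of $(h(\xi)t+W_t)_{0\le t\le1}$. A posterior averages to the prior, so
$$\mathbf E\,F(\mu,V_1)=\mu\Pi.\tag{2}$$
The endpoint of this path is a sufficient statistic for $\xi$. Duncan's formula thus takes the following form.

LEMMA 2 (Duncan [7]). *One has $\mathbf E\,\Lambda(\mu,V_1)=2\,\mathrm I\big(\xi\,;h(\xi)+W_1\big)$.*

We shall also use the following dichotomy.

THEOREM 3 (Brossard and Leuridan [5], Proposition 1 and Theorem 3). *Let $Z$ be a constructive Markov chain on a standard Borel space, with innovations $V$ and trivial tail σ-field at $-\infty$. Either the conditional law of $Z$ given $V$ is almost surely diffuse, or there is an integer $N$ such that it is almost surely uniform on a set of $N$ points.*

**2. When is the observation determined by its innovations?** We give two kinds of sufficient conditions. The first concerns the order structure of the model, and the second the strength of the signal.

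2.1. *Monotone models.*

PROPOSITION 4. *Suppose that $E$ can be totally ordered so that $h$ is nondecreasing and the $2\times2$ minors of $\Pi$ are all nonnegative or all nonpositive. Then $\mathcal F^Y=\mathcal F^B$. This applies in particular to every chain with two states.*

PROOF. Write $\mu\preceq\nu$ if $\mu(x)\nu(x')\ge\mu(x')\nu(x)$ whenever $x\le x'$. This is the likelihood ratio order, which implies the stochastic order.

If $\mu\preceq\nu$ and $y\le y'$, then $\mu^{t,y}\preceq\nu^{t,y'}$. Hence $b_\mu\le b_\nu$, and comparison in (1) gives $y^\mu(v)\le y^\nu(v)$. By the Cauchy–Binet formula, $\Pi$ preserves or reverses $\preceq$ according to the sign of its minors. The same is therefore true of each map $F(\cdot,v)$.

Let $\mu_n^-$ and $\mu_n^+$ be the images of $\delta_{\min E}$ and $\delta_{\max E}$ under $F(\cdot,V_0)\circ\dots\circ F(\cdot,V_{-n+1})$. For every upper set $D\subset E$, the number $M_0(D)$ lies between $\mu_n^-(D)$ and $\mu_n^+(D)$. The difference of these two numbers has a nonrandom sign. By (2), its expectation is $\Pi^n(\max E,D)-\Pi^n(\min E,D)$, which tends to $0$. Thus $M_0$ is an $L^1$ limit of $\mathcal F_0^B$-measurable variables. □

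2.2. *Weak and strong signals.*

THEOREM 5. *Fix $\Pi$ and $g:E\to\mathbf R$, and take $h=ag$ with $a>0$. Then $\mathcal F^Y=\mathcal F^B$ for all small enough $a$. If $g$ is injective, this also holds for all large enough $a$.*

We may assume $|E|\ge2$. As in the theory of filter stability [2], we use Hilbert's metric $d(\mu,\nu)=\operatorname{osc}\log(\nu/\mu)$ on positive probabilities, where $\operatorname{osc}=\max-\min$. Put
$$\alpha=\min_{x,x'}\Pi(x,x'),\qquad\Delta=\operatorname{osc}h,\qquad\gamma=\min_{x\ne x'}|h(x)-h(x')|,$$
and let $\varepsilon(\mu,v)=1-\max_x\mu^{1,y_1}(x)$, where $y=y^\mu(v)$.

LEMMA 6. *Let $\mu,\nu$ be positive probabilities and $d=d(\mu,\nu)$. For every path $v$,*
$$d\big(F(\mu,v),F(\nu,v)\big)\le(1-\alpha)\,e^{\Delta^2/4}\,d.\tag{3}$$
*If $\gamma>0$, there is a constant $K>0$, depending only on $h$, such that*
$$d\big(F(\mu,v),F(\nu,v)\big)\le\frac{2\Delta}{\alpha\gamma}\,e^{\Lambda(\mu,v)}\,\varepsilon(\mu,v)\,e^{Kd}\,d.\tag{4}$$

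PROOF. Let $w=\log(\nu/\mu)$ and $\mu_\theta\propto\mu e^{\theta w}$ for $0\le\theta\le1$. Put $y=y^{\mu_\theta}(v)$, $p_t=\mu_\theta^{t,y_t}$ and $\delta_t=\partial_\theta y_t$. Up to an additive constant, $\partial_\theta\log p_t$ is the function $w_t=w+\delta_th$. Differentiating (1) gives
$$\dot\delta_t=\operatorname{Cov}_{p_t}(h,w_t)=\operatorname{Cov}_{p_t}(h,w)+\delta_t\operatorname{Var}_{p_t}(h),\qquad\delta_0=0.$$

The first expression gives $|\dot\delta_t|\le\frac\Delta4\operatorname{osc}w_t$. By Gronwall's lemma,
$$\operatorname{osc}w_t\le e^{\Delta^2/4}d.\tag{5}$$
If $\gamma>0$, then $|w(x)-w(x')|\le\frac d\gamma|h(x)-h(x')|$, so $|\operatorname{Cov}_{p_t}(h,w)|\le\frac d\gamma\operatorname{Var}_{p_t}(h)$. The second expression then gives $|\delta_1|\le\frac d\gamma(e^{\Lambda(\mu_\theta,v)}-1)$, whence
$$\operatorname{osc}w_1\le\frac\Delta\gamma\,e^{\Lambda(\mu_\theta,v)}\,d.\tag{6}$$

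Up to an additive constant, $\partial_\theta\log(p_1\Pi)(x')$ is the mean of $w_1$ under the probability $x\mapsto p_1(x)\Pi(x,x')/(p_1\Pi)(x')$. This probability lies between $\alpha p_1$ and $p_1/\alpha$. So the oscillation in $x'$ of this mean is at most
$$\min\Big(1-\alpha,\ \frac{2\,\varepsilon(\mu_\theta,v)}\alpha\Big)\operatorname{osc}w_1.$$
Integrating in $\theta$ and using (5) proves (3).

Finally, (5) shows that $p_t$ moves at speed at most $e^{\Delta^2/4}d$ in Hilbert's metric as $\theta$ varies. Both $p\mapsto\operatorname{Var}_p(h)$ and $p\mapsto\log(1-\max p)$ are Lipschitz for that metric. Hence
$$e^{\Lambda(\mu_\theta,v)}\varepsilon(\mu_\theta,v)\le e^{Kd}\,e^{\Lambda(\mu,v)}\varepsilon(\mu,v)$$
for a suitable $K$, and (6) gives (4). □

PROOF OF THEOREM 5. Let $\mathcal C$ be the set of probabilities giving mass at least $\alpha$ to each state. It contains the range of $F$. We show that two trajectories of the recursion, started in $\mathcal C$ and driven by the same innovations, are almost surely asymptotic. This suffices: by stationarity, $M_0$ is then the limit in probability of $F(\cdot,V_0)\circ\dots\circ F(\cdot,V_{-n+1})(\mu)$, for any fixed $\mu\in\mathcal C$.

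For small $a$, the claim follows from (3).

For large $a$, we follow the usual scheme for random maps with a negative exponent (compare [11]). Let $\varepsilon_0=P(|W_1|\ge\gamma/2)$. The most probable state is at least as good a guess as the state whose level is nearest to $y_1$, so $\mathbf E\,\varepsilon(\mu,V_1)\le\varepsilon_0$. Put
$$L(\mu,v)=\frac{2\Delta}{\alpha\gamma}\,e^{\Lambda(\mu,v)}\big(\varepsilon(\mu,v)+\varepsilon_0\big).$$
The function $\log L$ is bounded. Lemma 2 and Jensen's inequality give
$$\mathbf E\log L(\mu,V_1)\le\log\frac{4\Delta|E|^2\varepsilon_0}{\alpha\gamma}.$$
The ratio $\Delta/\gamma$ does not depend on $a$, and $\varepsilon_0\to0$ as $a\to\infty$. So the right side is at most $-2$ for large $a$. Fix such an $a$.

Consider two trajectories $(\mu_n)$ and $(\nu_n)$, and set $\Sigma_n=\sum_{k=1}^n\big(1+\log L(\mu_{k-1},V_k)\big)$. Its increments are bounded, with conditional means at most $-1$. By Azuma's inequality, $\Sigma_n\to-\infty$ almost surely, and there is an $R\ge0$, independent of $\mu_0$, such that $P(\sup_n\Sigma_n\le R)\ge1/2$. If $d(\mu_0,\nu_0)\le e^{-R}/K$, then on this event (4) and induction give
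$$d(\mu_n,\nu_n)\le d(\mu_0,\nu_0)\,e^{\Sigma_n}\longrightarrow0.$$

It remains to bring the two trajectories close together. By (1), $y^\mu_1(v)\ge v_1-\max|h|$. So as $v_1\to+\infty$, $F(\mu,v)$ tends to $\Pi(x^*,\cdot)$ uniformly in $\mu\in\mathcal C$, where $x^*$ is the maximizer of $h$. One step therefore brings any two points of $\mathcal C$ within distance $e^{-R}/K$, with probability bounded below.

The probability that two trajectories are asymptotic is thus bounded below on $\mathcal C^2$. By the Markov property and Lévy's zero–one law, it equals $1$. □

**3. A chain for which almost all the information is missing.** In this part, $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

3.1. *The example.* Fix an integer $m\ge3$ and a number $\eta\in(0,1/2]$. Let
$$E=\{-1,1\}\times\{-m,\dots,m\},\qquad h(s,j)=j+\frac sm.$$
For $|u|\le1/2$, define the probability
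$$\mu_u(s,j)=\frac{1+us}2\cdot\frac{e^{sj/m}}{\sum_{|i|\le m}e^{i/m}},$$
and take
$$\Pi\big((s,j),\cdot\big)=\mu_{\eta(-1)^j}.$$
Write $X_n=(S_n,J_n)$. The only link between successive states is that the parity of $J_n$ biases the sign $S_{n+1}$.

By the symmetry $j\mapsto-j$, the mean of $(-1)^j$ under $\mu_u$ does not depend on $u$. Since $\mu_u$ is affine in $u$, all the rows of $\Pi^2$ are equal. Thus $X$ is 1-dependent, so is $(Y^n)$, and $\mathcal F^Y_{-\infty}$ is trivial.

THEOREM 7. *There is an absolute constant $C_0$ such that, for all $m\ge3$, $\eta\in(0,1/2]$ and $n\ge1$,*
$$H(X_1,\dots,X_n\mid Y)\le C_0\,n,\qquad H(X_1,\dots,X_n\mid B)\ge\big(\log(\eta m)-C_0\big)\,n.\tag{7}$$
*Here the conditioning is on the whole path, past and future. If $\eta m>e^{C_0}$, the conditional law of $Y$ given $B$ is almost surely diffuse, and for every $t$,*
$$\mathcal F^B_t\vee\mathcal F^Y_{-\infty}=\mathcal F^B_t\ \subsetneq\ \mathcal F^Y_t=\bigcap_{N\le t}\big(\mathcal F^B_t\vee\mathcal F^Y_N\big).$$

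REMARK. All transition probabilities are at most $2/m$, so $H(X_1,\dots,X_n)=n(\log m+O(1))$. For $\eta=1/2$, (7) therefore reads
$$\tfrac1n\,\mathrm I(X_1,\dots,X_n\,;Y)\ge\log m-C,\qquad\tfrac1n\,\mathrm I(X_1,\dots,X_n\,;B)\le C.$$
Taking instead $\eta=1/\log m$, we get chains whose rows are arbitrarily close to one another, and for which the ratio of these two quantities still tends to $0$.

The example is designed so that its filter reduces exactly to a real-valued chain. Expanding $h^2$ gives
$$\mu_u^{t,y}(s,j)\propto(1+us)\exp\Big(\frac{sy}m+(1-t)\frac{sj}m+jy-\frac{tj^2}2\Big).\tag{8}$$
The coordinates $s$ and $j$ interact for $t<1$, but they are independent at $t=1$. The final posterior mean of $(-1)^j$ therefore does not involve $u$. It equals
$$\Theta(y)=\frac{\sum_{|j|\le m}(-1)^je^{jy-j^2/2}}{\sum_{|j|\le m}e^{jy-j^2/2}}.$$
Put $Z_n=Y_n-Y_{n-1}$ and $T(u,v)=y_1^{\mu_u}(v)$. Each $M_n$ is a mixture of rows of $\Pi$, hence of the form $\mu_u$. Proposition 1 now gives $M_n=\mu_{\eta\Theta(Z_n)}$ and
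$$Z_{n+1}=f(Z_n,V_{n+1}),\qquad f(z,v)=T\big(\eta\Theta(z),v\big).\tag{9}$$
So $Z$ is a stationary constructive Markov chain on $\mathbf R$. As a function of the observation, the filter depends only on the last time step. We shall see that the recursion (9), driven by the innovations, is nevertheless expanding.

3.2. *The recursion is expanding.* When $\xi$ has law $\mu_u$, the variable $h(\xi)+W_1$ has a positive density $p_u$. From $\mu_u\le2/m$ we get
$$p_u(y)\le\frac Cm\exp\Big(-\frac{(|y|-m)_+^2}4\Big).\tag{10}$$
The density $p$ of $Z_0$ is one of the $p_u$.

We estimate separately the derivatives of $T$ and $\Theta$. The first estimate is the source of the instability. The exponential of an integrated posterior variance that appears in it is familiar from the Brownian transport map [12], where it is bounded from above. We need a lower bound, and Duncan's formula supplies it.

LEMMA 8. *For every path $v$, the map $u\mapsto T(u,v)$ is $C^1$ on $[-1/2,1/2]$. Its derivative is positive, and is bounded above by a constant depending only on $m$. For every $u$,*
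$$\mathbf E\log\partial_uT(u,V_1)\ge\log m-C.$$

PROOF. Since $\partial_u\log(1+us)=(s-u)/(1-u^2)$, we have
$$\kappa(t,y):=\partial_ub_{\mu_u}(t,y)=\frac{\operatorname{Cov}(h,s)}{1-u^2},$$
the covariance being taken under $\mu_u^{t,y}$. Differentiating (1), with $y=y^{\mu_u}(v)$, gives
$$\partial_uT(u,v)=\int_0^1\kappa(t,y_t)\exp\Big(\int_t^1\sigma^2_{\mu_u}(r,y_r)\,dr\Big)dt.\tag{11}$$
This is continuous in $u$, and bounded for fixed $m$.

Let $\nu_{t,\theta}$ be the probability on $\{-m,\dots,m\}$ proportional to $e^{\theta j-tj^2/2}$, and let $\beta=(1-t)/m$. By (8), the law of $j$ given $s$ is $\nu_{t,y+s\beta}$. The derivative in $\theta$ of the mean of $\nu_{t,\theta}$ is its variance. So, if $q_\pm$ is the probability that $s=\pm1$,
$$\operatorname{Cov}(h,s)=2q_+q_-\Big(\frac2m+\int_{y-\beta}^{y+\beta}\operatorname{Var}(\nu_{t,\theta})\,d\theta\Big).\tag{12}$$
In particular $\kappa>0$, and hence $\partial_uT>0$.

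Now let $t\le\tau:=m^{-2}$. The exponent in (8) has absolute value at most $2m|y|+2$. So has $\theta j-tj^2/2$ when $|\theta-y|\le\beta$. Thus $\mu_u^{t,y}$ and $\nu_{t,\theta}$ each dominate $c\,e^{-4m|y|}$ times the uniform law on their space. It follows that
$$q_\pm\ge c\,e^{-4m|y|},\qquad\operatorname{Var}(\nu_{t,\theta})\ge c\,m^2e^{-4m|y|}.$$
As $2\beta\ge1/m$, (12) yields $\kappa(t,y)\ge c\,m\,e^{-12m|y|}$.

Keep only the times $t\le\tau$ in (11), and note that $\int_0^\tau\sigma^2_{\mu_u}\,dr\le\tau\max h^2\le2$. We obtain
$$\partial_uT(u,v)\ge\frac cm\,e^{\Lambda(\mu_u,v)}\cdot\frac1\tau\int_0^\tau e^{-12m|y_t|}\,dt.$$
For $v=V_1$ and $t\le\tau$, equation (1) gives $\mathbf E|y_t|\le\sqrt t+2mt\le3/m$. By Jensen's inequality,
$$\mathbf E\log\partial_uT(u,V_1)\ge\mathbf E\,\Lambda(\mu_u,V_1)-\log m-C.$$
Finally, by Lemma 2 and (10),
$$\mathbf E\,\Lambda(\mu_u,V_1)=-2\int p_u\log p_u-\log(2\pi e)\ge2\log m-C.\qquad\square$$

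The function $\Theta$ oscillates, so it has critical points. The next lemma shows that their cost does not grow with $m$.

LEMMA 9. *The function $\Theta'$ has finitely many real zeros, and at most $C$ in any interval of length $1$. Moreover, $\mathbf E\big|\log|\Theta'(Z_0)|\big|\le C$.*

PROOF. We first look outside $[-m,m]$. The function $\Theta$ is even. With $\zeta=e^{-x}$,
$$\Theta(m+x)=(-1)^m\,\frac{\sum_{i=0}^{2m}(-1)^ie^{-i^2/2}\zeta^i}{\sum_{i=0}^{2m}e^{-i^2/2}\zeta^i}.$$
As $\zeta\to0$, the derivative of this quotient in $\zeta$ is $-2e^{-1/2}+O(\zeta)$, uniformly in $m$. Hence there is an absolute constant $R\ge1$ such that
$$e^{-x}\le|\Theta'(\pm(m+x))|\le2e^{-x}\qquad\text{for }x\ge R.\tag{13}$$

For the rest of the line we use compactness. Let $\mathcal A$ be the set of intervals of $\mathbf Z$, bounded or not, that contain $0$ and at least one of $\pm1$. It is compact for pointwise convergence. For $A\in\mathcal A$, define $\Theta_A$ like $\Theta$, with both sums taken over $A$. For every integer $|k|\le m$,
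$$\Theta(k+y)=(-1)^k\,\Theta_A(y),\qquad A=\{-m-k,\dots,m-k\}.\tag{14}$$

The numerator and the denominator of $\Theta_A$ are entire functions. They depend continuously on $A$, uniformly on compact sets, and the denominator is at least $1$ on $\mathbf R$. So on some open complex rectangle containing $[-R,R]$, the $\Theta'_A$ form a compact family of holomorphic functions.

No member of this family vanishes identically. Indeed, if $\Theta_A$ were equal to a constant $r$, the Laurent series $\sum_{j\in A}((-1)^j-r)e^{-j^2/2}\zeta^j$ would vanish. This is impossible, because $A$ contains integers of both parities.

Given $A_0\in\mathcal A$, choose a smaller rectangle around $[-R,R]$ whose boundary contains no zero of $\Theta'_{A_0}$. For $A$ near $A_0$, Rouché's theorem lets us write $\Theta'_A=P_Ag_A$. Here $P_A$ is a monic polynomial of fixed degree with its roots in the rectangle, and $g_A$ has no zero there. By the maximum principle, $1/g_A$ is bounded uniformly for $A$ near $A_0$. Covering $\mathcal A$ by finitely many such neighbourhoods, we find that every $\Theta_A'$ has at most $C$ zeros in $[-R,R]$, and
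$$\int_{-R}^R\big|\log|\Theta'_A(y)|\big|\,dy\le C.$$

With (13) and (14), this proves the assertions on zeros. With (10), it gives
$$\mathbf E\big|\log|\Theta'(Z_0)|\big|\le\frac Cm\Big((2m+1)\,C+2\int_R^\infty(x+1)e^{-x^2/4}\,dx\Big)\le C.\qquad\square$$

Since $V_1$ is independent of $Z_0$, Lemmas 8 and 9 show that $\log|\partial_zf(Z_0,V_1)|$ is integrable, and
$$\lambda:=\mathbf E\log|\partial_zf(Z_0,V_1)|\ge\log(\eta m)-C.\tag{15}$$

3.3. *From expansion to missing information.* The zeros of $\Theta'$ cut $\mathbf R$ into finitely many open intervals. On each of them, every map $f(\cdot,v)$ is injective, with nonvanishing derivative. Let $A_n$ be the interval containing $Z_n$, which is almost surely well defined.

The following lemma is a one-dimensional form of the entropy formula for random maps (see Ledrappier and Young [10] for diffeomorphisms). It has a short direct proof.

LEMMA 10. *For every $\ell\ge1$, $H(A_0,\dots,A_{\ell-1}\mid V)\ge\ell\lambda$.*

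PROOF. Fix $n$. Let $\Phi=f(\cdot,V_n)\circ\dots\circ f(\cdot,V_1)$, so that $Z_n=\Phi(Z_0)$, and let $\mathbf A=(A_0,\dots,A_{n-1})$. Given $V_1,\dots,V_n$ and a sequence $\mathbf a$ of $n$ intervals, let $K_{\mathbf a}$ be the open set of starting points whose orbit visits these intervals at times $0,\dots,n-1$. The map $\Phi$ is injective on $K_{\mathbf a}$.

The variable $Z_0$ has density $p$ and is independent of $V_1,\dots,V_n$. So the conditional probability of $\{\mathbf A=\mathbf a\}$ is $Q_{\mathbf a}=\int_{K_{\mathbf a}}p$. By a change of variables,
$$\mathbf E\Big[Q_{\mathbf A}\,\frac{p(Z_n)\,|\Phi'(Z_0)|}{p(Z_0)}\Big]=\mathbf E\sum_{\mathbf a}Q_{\mathbf a}\int_{K_{\mathbf a}}p(\Phi(z))\,|\Phi'(z)|\,dz\le1.$$
By Jensen's inequality, the logarithm of the variable on the left has nonpositive mean. Now $\log p(Z_0)$ and $\log p(Z_n)$ have the same law, and they are integrable because $p$ is a finite Gaussian mixture. Also $\mathbf E\log|\Phi'(Z_0)|=n\lambda$. Therefore
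$$H(\mathbf A\mid V_1,\dots,V_n)=-\mathbf E\log Q_{\mathbf A}\ge n\lambda.\tag{16}$$

We still have to condition on all the innovations. Fix $r\ge\ell$, take $n=k\ell$, and cut $\mathbf A$ into $k$ blocks of length $\ell$. The block starting at $i\ell$ satisfies $[i\ell-r,i\ell+r]\subset[1,n]$, except for a number of indices $i$ that is bounded as $k\to\infty$. By subadditivity of entropy and stationarity, (16) gives
$$k\ell\lambda\le k\,H(A_0,\dots,A_{\ell-1}\mid V_{-r},\dots,V_r)+O(1).$$
Divide by $k$, let $k\to\infty$, and then let $r\to\infty$. □

PROOF OF THEOREM 7. Write $Z_n=h(X_n)+G_n$, where $G_n$ is a standard Gaussian variable. Its integer part $\lfloor G_n\rfloor$ has finite entropy.

Knowing $Z_n$ and $\lfloor G_n\rfloor$ confines $h(X_n)$ to a half-open interval of length $1$, which leaves at most two possible states. Hence $H(X_n\mid Z_n)\le C$, and the first inequality in (7) follows.

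Likewise, knowing $X_n$ and $\lfloor G_n\rfloor$ confines $Z_n$ to an interval of length $1$. By Lemma 9, this leaves at most $C$ values for $A_n$. Hence $H(A_n\mid X_n)\le C$. Since $\sigma(B)=\sigma(V)$, Lemma 10 and (15) give
$$H(X_1,\dots,X_n\mid B)\ge H(A_1,\dots,A_n\mid V)-Cn\ge\big(\log(\eta m)-C\big)n.$$

Choose $C_0$ larger than these constants and than the one in (15), and suppose $\eta m>e^{C_0}$. Then $\lambda>0$. The chain $Z$ is 1-dependent, so Theorem 3 applies to it. If its conditional law given $V$ were carried by $N$ points, the entropies in Lemma 10 would be at most $\log N$ for every $\ell$, which is false. So this conditional law is diffuse. As $Z$ is a function of $Y$, the conditional law of $Y$ given $B$ is diffuse too.

Finally, if $\mathcal F^Y_t=\mathcal F^B_t$ held for some $t$, Proposition 1 would give equality at all later times, and $Y$ would be a function of $B$. □

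3.4. *Two consequences.* The function $h$ of the example is injective, so Theorem 5 applies to its multiples.

COROLLARY 11. *The validity of the innovations conjecture on the whole line is not monotone in the signal-to-noise ratio. For the chain of Theorem 7 with $\eta m>e^{C_0}$, observed through $ah$, it holds for small $a$, fails for $a=1$, and holds again for large $a$.*

We can also compress the negative half-line into a bounded interval. This shows that the finite energy hypothesis of Allinger and Mitter cannot be weakened to a logarithmic divergence.

COROLLARY 12. *On $[0,1]$, there is a signal $(\xi_t)$, independent of a Brownian motion $\widetilde W$, with $\sqrt t\,|\xi_t|$ bounded by a constant, such that the observation $\widetilde Y_t=\int_0^t\xi_r\,dr+\widetilde W_t$ has a trivial germ σ-field at $0$ and is not a function of its innovation process.*

PROOF. Take the example with $\eta m>e^{C_0}$. For $n\le0$, put $\ell_n=2^{n-1}$, and set $\xi_t=h(X_n)/\sqrt{\ell_n}$ for $t\in(\ell_n,2\ell_n]$. On this interval, let the increments of $\widetilde W$ be those of $W$ on $(n-1,n]$ after Brownian scaling. Then $\widetilde W$ is a Brownian motion independent of $\xi$, and $\sqrt t\,|\xi_t|\le\sqrt2\max|h|$.

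On $(\ell_n,2\ell_n]$, the increments of $\widetilde Y$ are those of $Y^n$ rescaled, and the increments of its innovation process are those of $V_n$ rescaled. So these two processes generate $\mathcal F^Y_0$ and $\mathcal F^B_0$ respectively, and the germ σ-field of $\widetilde Y$ is $\mathcal F^Y_{-\infty}$. Theorem 7 concludes. □

REMARK. Our signals jump at integer times, and the exact reduction (9) relies on this. We have not settled whether the same failure can occur for a finite chain with exponential holding times, that is, for the stationary Wonham filter.
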